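# One-orbit cyclic subspace codes with at most one missing distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castello, Polverino and Zullo classified the one-orbit cyclic subspace codes of dimension $k$ in which all $k$ possible distances occur. We show that the first $\lceil k/3\rceil+1$ distances already force the form they found. For $k\ge12$ we then extend the classification to codes with at least $k-1$ distances. New families appear, including Riemann–Roch spaces of curves of genus one and two. Our list is exhaustive for all $q$ and $n$. We prove the converse outside a bounded window of field degrees, and in full for prime $n$.

## 1. Results

Let $F=\mathbb F_q$ and $L=\mathbb F_{q^n}$. Subspaces, dimensions and degrees of subfields are over $F$ unless stated otherwise. For a subspace $S\subseteq L$ of dimension $k\ge2$, put
$$\delta_S(\mu)=\dim(S+\mu S)-\dim S,\qquad \Delta(S)=\delta_S(L)\setminus\{0\}.$$
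The distances of the code $\mathrm{Orb}(S)=\{\mu S:\mu\in L^*\}$ are the numbers $2j$ with $j\in\Delta(S)$. A **gap** is an element of $\{1,\dots,k\}\setminus\Delta(S)$. The full weight spectrum (FWS) codes are those without gaps.

For a subfield $K$, write $P_N^K(y)=\langle1,y,\dots,y^{N-1}\rangle_K$, which is $0$ if $N\le0$. We omit $K$ when $K=F$. A **$K$-progression with ratio $y$** is a space $vP_N^K(y)$ with $v\ne0$ and $1\le N<[K(y):K]$.

A space is **standard** if it is an $F$-progression (first kind), or has the form
$$v\bigl(P_l^K(y)\oplus Fy^l\bigr),\qquad K=\mathbb F_{q^2},\quad 2\le l+1<[K(y):K]$$
(second kind). Its degree $\tau$ is that of $F(y)$ or $K(y)$, respectively. For a standard space (see §6.1),
$$\Delta(S)=\{1,\dots,\min(k,\tau-k)\},\ \text{ together with $k$ if }\tau<n. \tag{1}$$

**Previous results.** Castello, Polverino and Zullo [1, Theorem 1.2] proved that $S$ has no gap if and only if it is standard with $\tau\ge2k-1$ and $n\ge2k$. Shi and Song [2] found the weight distribution of the second kind and classified the $r$-FWS codes, those with $\Delta(S)=\{1,\dots,k-r\}$. Shi and Özbudak [3] determined the FWS codes up to linear equivalence. These classifications require $\Delta(S)$ to be an initial segment. We allow gaps in arbitrary positions.

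**Theorem 1.** *Suppose that $1,2\in\Delta(S)$ and that $S$ is not standard. Then $S$ has a gap that is at most $\lceil k/3\rceil+1$, and it has at least $\lfloor(k+1)/5\rfloor$ gaps.*

Together with (1), this implies the theorem of [1]. The constants $1/3$ and $1/5$ are optimal (§7).

Call two spaces **adjacent** if one is a hyperplane of the other. Our main theorem uses four types of spaces, which may overlap. Each has a degree $\tau$.

**(A)** $S$ is standard.

**(B)** $S$ is adjacent to a standard space of degree $\tau$ and is not $\mathbb F_{q^2}$-linear.

**(C)** $S=v(P_a(x)\oplus wP_b(x))$ with $a\ge b\ge2$ and $Q(x,w)=0$. Here $Q\in F[X,W]$ is irreducible and quadratic in $W$. When $X,W$ have weights $1,a-b$, its weighted degree is $a-b+\gamma$ with $\gamma\le3$. The number $\tau$ is the degree of $F(x,w)$.

The closure $\Gamma$ of $Q=0$ in the ruled surface $\mathbb P(\mathcal O(a-1)\oplus\mathcal O(b-1))$ is an integral double cover of the $X$-line, of arithmetic genus $\gamma-1\le2$. We require that $\Gamma$ have a rational function of degree three. To allow singular curves, we define $\deg\mu=\dim H^0(\mathcal O_\Gamma/I_\mu)$, where $I_\mu=\mathcal O_\Gamma\cap\mu^{-1}\mathcal O_\Gamma$.

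**(D)** $T\subset S\subset T'$, where $T,T'$ are $K$-progressions with the same ratio $y$, and $\tau$ is the degree of $K(y)$. The numbers $t=[K:F]$, $\rho=\dim_KT'/T$ and $m=\dim S/T$ satisfy
$$\rho=2,\ t\in\{2,3,4\},\ |m-t|\le1,\qquad\text{or}\qquad \rho=3,\ t=2,\ m\in\{2,4\}.$$

In type (D) we may normalise $T'=P_N^K(y)$ and $T=g(y)P^K_{N-\rho}(y)$ with $\deg g=\rho$ (Lemma 6). Then $A=S/T$ is a subspace of $R=K[Y]/(g)$. Put
$$\varepsilon(p,r)=m-\dim\{u\in R:pu,ru\in A\},$$
$$\Sigma=\{t\max(\deg p,\deg r)+\varepsilon(p,r):\ p,r\in K[Y]\text{ coprime}\}.$$
Call $S$ **admissible** if $\Sigma$ contains $3,4,5,6,7$ and at least one of $1,2$. This is a finite test on $(K,g,A)$, independent of $k$, $n$ and $y$.

**Theorem 2.** *Let $k\ge12$.*

1. *If $S$ has at most one gap, then it has type (A), (B), (C) or (D), with $\tau\ge2k-5$. The gap can only be $1$, $2$, $k-1$ or $k$, and it can be $2$ only if $n$ is even.*
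2. *Conversely, let $\tau\ge2k+6$. Every space of type (A), (B) or (C) has at most one gap. A space of type (D) has at most one gap if and only if it is admissible.*

**Corollary 3.** *Let $n$ be prime and $k\ge12$. Then $\mathrm{Orb}(S)$ has at least $k-1$ distances if and only if one of the following holds:*

- *$n=2k-1$ and $S$ is a progression;*
- *$n>2k$ and $S$ is a progression, is adjacent to a progression, or has type (C).*

Theorem 2 is an exact classification whenever $n$ has no divisor in $[2k-5,2k+5]$. For composite $n$ and $\tau$ in that window, we do not decide which members of the list qualify.

Riemann–Roch spaces also replace progressions in the function field versions of Freiman's theorem [4, 5]. There the hypothesis is a bound on the dimension of $\langle SS\rangle$.

## 2. Tools

The **$K$-core** of $S$ is its largest $K$-subspace, and $KS$ is its $K$-span. Duals are taken for the trace form. If $K$ has degree $t$ and $T$ is a $K$-space, put $e_T=\delta_T/t$. Let $d(S,T)=\dim(S+T)-\dim(S\cap T)$. The following facts are immediate.

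- **(T1)** $\delta_{vS}=\delta_S=\delta_{S^\perp}$, and $\delta_S(\mu)$ is invariant under Möbius transformations of $\mu$ over $F$.
- **(T2)** $\delta_{U+V}+\delta_{U\cap V}\le\delta_U+\delta_V$.
- **(T3)** $|\delta_S-\delta_T|\le d(S,T)$.
- **(T4)** If $S\subseteq vE$ for a subfield $E$ of degree $\tau$, then $\delta_S\le\tau-k$ on $E$ and $\delta_S=k$ off $E$.

Also, $k\in\Delta(S)$ if and only if $n\ge2k$. Indeed, at most $(q^k-1)^2$ elements $\mu$ satisfy $S\cap\mu S\neq0$. Our use of (T2) follows the isoperimetric method of [6].

Let $T\subseteq S\subseteq T'$ with $T,T'$ both $K$-linear, and put $A=S/T$. For $\mu\ne0$, let $Z\subseteq(T'/T)^2$ be the image of $T'\cap\mu^{-1}T'$ under $u\mapsto(u,\mu u)$. The kernel is $T\cap\mu^{-1}T$, and the preimage of $A\times A$ is $S\cap\mu^{-1}S$. Hence
$$\begin{aligned}\dim_KZ&=\dim_K(T'/T)+e_T(\mu)-e_{T'}(\mu),\\ \delta_S(\mu)&=te_T(\mu)+\dim A-\dim\bigl(Z\cap(A\times A)\bigr).\end{aligned} \tag{2}$$

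The next lemma is a case of Kronecker's normal form for pencils. For $\delta_S(x)=1$ it is [7, Proposition 6.3]. We use it over any subfield.

**Lemma 4.** *Let $C$ be the $F(x)$-core of $S$ and let $d=\delta_S(x)$. Then $S=C\oplus\bigoplus_{i=1}^dv_iP_{a_i}(x)$, where $a_i\ge1$ and the vectors $v_ix^j$ $(0\le j\le a_i)$ are independent modulo $C$. For $c\ge1$,*
$$\{u:uP_c(x)\subseteq S\}=C\oplus\bigoplus_iv_iP_{a_i-c+1}(x). \tag{3}$$

*Proof.* If $d=0$, then $S=C$. Otherwise decompose $S\cap x^{-1}S$ by induction. Lengthen each of its chains by one, and add chains of length one to obtain a basis of $S/C$. This gives $d$ chains. The stated vectors span $(S+xS)/C$ and their number equals its dimension, so they are independent. Thus intersecting with $x^{-1}S$ shortens each chain by one. Iterating gives (3). ∎

The **height** of $\mu\in K(y)$ is the least $d=\max(\deg p,\deg r)$ with $\mu=p(y)/r(y)$ and $p,r\in K[Y]$. The following calculation is known [1, 8].

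**Lemma 5.** *Let $s=[K(y):K]$ and $T=P_N^K(y)$ with $N<s$. Then $e_T(\mu)=\min(d,N,s-N)$. If $d\le N$ and $N+d\le s$, then $T\cap\mu T=p(y)P^K_{N-d}(y)$.*

*Proof.* If $d\ge N$, minimality of $d$ gives $T\cap\mu T=0$. If $d\le N$, coprimality and a dimension count give $pP^K_N+rP^K_N=P^K_{N+d}$ in $K[Y]$. Now evaluate at $y$. ∎

By Lemma 4, the dual inside $K(y)$ of a $K$-progression with ratio $y$ is another such progression.

**Lemma 6.** *Let $T\subset T'$ be $K$-spaces with $\dim_KT'/T=\rho$ and $e_T(y)=e_{T'}(y)=1$. Let $E=K(y)$, and let $C,C'$ be their $E$-cores. If $C=C'$, then*
$$T'=C\oplus vP_N^K(y),\qquad T=C\oplus vg(y)P^K_{N-\rho}(y),\qquad\deg g\le\rho.$$
*If $C\ne C'$ and $\rho\le2$, then $\rho=2$ and one of the following holds:*

- *(i) $T\subsetneq C'\subsetneq T'$;*
- *(ii) $[E:K]=2$, $T\cap C'=C$ and $T+C'=T'$.*

*Proof.* The first assertion follows from (3). By Lemma 4, $ET/C$ is an $E$-line. So $T\cap C'\ne C$ implies $T\subseteq C'$, which gives (i). Otherwise $C'/C$ embeds in $T'/T$, which gives (ii). ∎

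Möbius changes of $y$ over $K$ act on $g$ as on a binary form of degree $\rho$. We can therefore arrange $g=1$ if $\rho=1$, or alternatively $\deg g=\rho$ if $\rho\le|K|$.

We need two more notions. Below, $A$ and $B$ are nonzero proper subspaces of $K$, called **factors**, and $C$ is a $K$-space.

- $S$ has **rank one over $K$** if $S=C\oplus vA$ with $v\notin C$.
- $S$ is **$K$-split** if $S=C\oplus vA\oplus wB$, with $v,w$ independent over $K$ modulo $C$.

In both cases $C$ is the $K$-core. Dual bases show that both notions are self-dual, with the factors replaced by their duals in $K$. This gives the following observation.

- **(T5)** Let $T=C\oplus vA$ have rank one over $K$. Suppose $S=T\oplus wB$, or $S^\perp=T^\perp\oplus wB$. Then either $C\subseteq S\subseteq KT$, or $S$ is $K$-split with factors $A,B$, respectively $A,B^\perp$.

We also use the fact that, for $K\subset E$, a $K$-hyperplane of an $E$-space contains an $E$-hyperplane.

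## 3. Proof of Theorem 1

Let $S=C\oplus vA$ have rank one over a field $K$ of degree $t$. Put $m=\dim A$, $e_0=e_C(\mu)$ and $e_1=e_{KS}(\mu)$. In (2), $\dim_KZ$ is $0$, $2$ or $1$. Accordingly,
$$\delta_S(\mu)=\begin{cases}te_0+m,&e_1=e_0+1,\\ te_0-m,&e_1=e_0-1,\\ te_0+\delta_A(\alpha)\text{ for some }\alpha\in K,&e_1=e_0.\end{cases} \tag{4}$$

**Lemma 7.** *If $t\ge4$ and $C\ne0$, both conclusions of Theorem 1 hold for $S$.*

*Proof.* Let $m'=\min(m,t-m)$. By (4), only the residues $0,\dots,m'$ and $t-m'$ occur modulo $t$. If $t\ne2m'+1$, then $m'+1$ is a gap and $k\ge3m'$. Otherwise $m'+2$ is a gap and $k\ge3m'+1$. This proves the first conclusion.

The number $\nu$ of excluded residues is at least $\lfloor t/2\rfloor-1$. Hence $5\nu\ge\max(t,t+m'-2)$. Write $k=lt+m$ with $l\ge1$. The number $G$ of gaps satisfies $G\ge l\nu$, and
$$k-G\le l(t-\nu)+m'+1\le4l\nu+3\le4G+3.$$
Thus $G\ge\lfloor(k+1)/5\rfloor$. ∎

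**Lemma 8.** *Suppose $\delta_S(x)=1$ for some $x\in\mathbb F_{q^2}$, and $\delta_S(y)=2$. Then $S=C\oplus vA$ has rank one over $E=\mathbb F_{q^2}(y)$, with $A$ standard of the second kind. In particular $3\le\dim A\le[E:F]-3$.*

*Proof.* The space $S$ has rank one over $\mathbb F_{q^2}$, and (4) gives $e_0=e_1=1$ at $y$. Apply Lemma 6 with $\rho=1$, arrange $g=1$, and rescale by an element of $\mathbb F_{q^2}^*$. ∎

*Proof of Theorem 1.* Choose $x,y$ with $\delta_S(x)=1$ and $\delta_S(y)=2$. Let $K=F(x)$ have degree $t$. By Lemma 4, $S=C\oplus vP_m(x)$, and $C\ne0$ because $S$ is not standard.

If $t\ge4$, apply Lemma 7. If $t=2$, the core in Lemma 8 is nonzero, so Lemma 7 applies over $E$.

If $t=3$, then (4) gives $(m,e_0,e_1)=(2,0,1)$ or $(1,1,0)$ at $y$. So $C$ or $KS$ is linear over $E=K(y)\ne K$, and $S$ has rank one over $E$. Lemma 7 applies unless the $E$-core is zero. In that case $S$ has codimension two in an $E$-line. Then $\Delta(S)\subseteq\{1,2,k\}$ and $k\ge4$, so both conclusions hold again. ∎

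## 4. Split spaces

In §§4–5, $k\ge12$ and $S$ has at most one gap. If $1,2\in\Delta(S)$, then $S$ is standard by Theorem 1, and by (1) its gap can only be $k-1$ or $k$. So assume that the unique gap is $1$ or $2$. Lemma 7 and (T4) give:

- **(H1)** $S$ does not have rank one with nonzero core over a field of degree at least $4$.
- **(H2)** If $S\subseteq vE$ for a subfield $E$, then $[E:F]\ge2k-1$.

In this section $S=T_0\oplus vA\oplus wB$ is split over a field $K$ of degree $t\ge3$, with $a=\dim A\ge b=\dim B$. On $K$ we have $\delta_S=\delta_A+\delta_B$. Put $T_1=T_0\oplus Kv$, $T_2=KS$ and $e_i=e_{T_i}(\mu)$. Then
$$\delta_S(\mu)\ge(t-a)e_0+(a-b)e_1+be_2. \tag{5}$$

To prove (5), consider all spaces $U=T_0\oplus vA'\oplus wB'$ with $A',B'\subseteq K$, and the function
$$\delta_U(\mu)-te_0-(e_1-e_0)\dim A'-(e_2-e_1)\dim B'.$$
By (T1) and (T2), its minimisers are closed under multiplication by $K^*$ and under sums. So the largest minimiser is $K$-linear. The function vanishes at $T_0,T_1,T_2$, and by (T2) it is nonnegative at $T_0\oplus Kw$. It is therefore nonnegative at $S$.

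**Lemma 9.** *Let $\mu\notin K$.*

- *(a) If $T_0\ne0$, then $\delta_S(\mu)\ge t$. If moreover $e_i=0$, then $S$ is $K(\mu)$-split and $\delta_S(\mu)=d(S,T_i)$.*
- *(b) If $T_0=0$, then $\delta_S(\mu)\ge a-b+be_2$. If also $t<k$, then $\delta_S(\mu)\ge a$.*
- *(c) If $5\le t<k$, then neither $a$ nor $b$ is $1$ or $t-1$.*

*Proof.* (a) Put $E=K(\mu)$. We first treat the three cases $e_i=0$.

If $e_0=0$, then $v,w$ are $E$-independent modulo $T_0$ by (H1). So $S$ is $E$-split and $\delta_S(\mu)=a+b=d(S,T_0)$.

If $e_1=0$, then $S\cap T_1$ has rank one over $E$ and $w\notin T_1$, so $S$ is $E$-split. By dimension, $e_0,e_2\ge1$. Now (5) and (T3) give $\delta_S(\mu)=t-a+b=d(S,T_1)$.

If $e_2=0$, the dual of the first case applies, unless $S$ has rank one over $E$. Suppose it does. By (H1), $T_2$ is an $E$-line. Then (H2) forces $\dim_KT_0=1$, $[E:K]=3$ and $2(a+b)\le t+1$. Since $k\ge12$, we get $t\ge8$, and hence $a+2b+1<t$. On $K$ we have $\delta_S\le a+b$. On $E\setminus K$ we have $e_0,e_1\ge1$, so $\delta_S\ge t-b$. Off $E$ we have $\delta_S=k$. Thus $a+b+1$ is a gap, a contradiction.

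If all $e_i\ge1$, then (5) gives $\delta_S(\mu)\ge t$. Otherwise $\delta_S(\mu)=c=d(S,T_i)$, with $T_i$ linear over a field of degree at least $2t$. If $c<t$, then (T3) makes $c+1$ a gap. This is impossible, as $3\le c+1<k$.

(b) Here $e_0=0$ and $e_1=1$. If $e_2=0$, then $KS$ is a line over a field of degree $2t$, so $t\ge k$ by (H2).

(c) Otherwise $\delta_S\le\lfloor t/2\rfloor+1$ on $K$. So $j=\lfloor t/2\rfloor+2<t$ is attained off $K$, and (a) gives $T_0=0$. Now $a+b=k>t$ forces $a=t-1$, and $k\ge12$ forces $t\ge7$. Then $j<a$, contradicting (b). ∎

**Lemma 10.** *The space $S$ has type (D) in each of these cases:*

- *(α) $t=3$;*
- *(β) $t=4$ and $a+b$ is odd;*
- *(γ) $t=4$, $a=b=2$, and $\delta_S(x)=2$ for some $x\in\mathbb F_{q^2}$.*

*Proof.* Since $k\ge12$, we have $T_0\ne0$. Choose $z$ with $\delta_S(z)=3$, $4$ or $5$, respectively. Then $z\notin K$. Put $E=K(z)$ and evaluate the $e_i$ at $z$.

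Suppose some $e_i=0$. Then $\delta_S(z)=d(S,T_i)$ by Lemma 9(a), which has the wrong parity in (β) and (γ). In (α), (T3) gives $\delta_S\le3$ on $E$. Together with $4\in\Delta(S)$, it also forces $[E:F]=6$. The space $S$ is $E$-split, with nonzero core because $k>10$. So $\delta_S\ge6$ off $E$, and $4$ is a gap, a contradiction.

Hence all $e_i\ge1$, for every splitting of $S$ over $K$. Now (5) gives $e_0=e_2=1$. Apply Lemma 6 to $T_0\subset T_2$. If the two cores agree, they are zero by (H1), and $S$ has type (D). It remains to exclude (i) and (ii).

In (i), the space $Z$ of (2) is $(C'/T_0)^2$. So $\delta_S(z)=t+a+b-2j$, where $j=\dim(S\cap C')/T_0$. Parity excludes (β) and (γ). In (α) we get $a=b=j$. One of $v,w$ lies outside $C'$, so $S$ has a splitting with $T_1=C'$. This splitting has $e_1=0$, which we have excluded.

In (ii), $S=C\oplus u'K\oplus uA'$ is $E$-split, with $\dim A'=a+b$. Hence $\delta_S(z)=t+\delta_{A'}(z)$.

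- In (α), $A'$ is $F(z)$-linear, so $F(z)=\mathbb F_{q^2}$. On $E$ we then have $\delta_S\in\{0,3\}+\{0,2\}$. Off $E$ we have $\delta_S\ge6$ as above. So $4$ is a gap.
- In (β), $F(z)=E=\mathbb F_{q^8}$, so $\delta_{A'}(z)=0$ is impossible.
- In (γ), again $F(z)=E$, and $A'$ is a multiple of $P_4(z)$ with $\delta_{A'}(x)=2$. By Lemma 5, $x$ has height $2$ in $z$. Then $z$ has degree at most $2$ over $\mathbb F_{q^2}$, a contradiction. ∎

## 5. Proof of Theorem 2(1)

### 5.1. The gap is 2

Choose $x$ with $\delta_S(x)=1$, and let $K=F(x)$ have degree $t$. Then $S=C\oplus vP_m(x)$. By (1), $C\neq0$, and by (H1), $t\le3$. Put $l=\dim_KC$.

Suppose $t=3$. At an element $y$ with $\delta_S(y)=3$, (4) gives $e_0=e_1=1$. By Lemma 6 and (H1), $C$ and $KS$ are $K$-progressions with ratio $y$. Here $l\ge4$, and $[K(y):K]\ge2l+1$ by (H2). Lemma 5 shows that $e_0=e_1$ whenever either is at most $2$. But $\delta_S=5$ requires $\{e_0,e_1\}=\{1,2\}$, a contradiction.

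So $t=2$, $n$ is even, and $k=2l+1$. By (4), $\delta_S=2j$ forces $e_0=e_1=j$, and $\delta_S=3$ forces $e_0=1$ or $e_1=1$. Hence for some $T\in\{C,KS\}$, the function $e_T$ takes all the values $1,\dots,l$. By Theorem 1 over the base field $K$, the space $T$ is standard over $K$.

If $T$ is of the second kind, it has rank one over $\mathbb F_{q^4}$, with factor $K$ and nonzero core. Since $S$ is adjacent to $T$, (T5) and (H1) put us in case (β) of Lemma 10.

Otherwise, after scaling, $T=P_N^K(y)$. Since $e_T$ takes the value $3$, we have $[K(y):K]-N\ge3$. Choose $z$ with $\delta_S(z)=4$. By Lemma 5, $z=p(y)/r(y)$ has height $2$.

If $T=C$, write $S=T\oplus Fw$. Since $Z\ne0$ in (2), some nonzero $g\in\langle p,r\rangle_K$ satisfies $g(y)w\in P^K_{N+2}(y)$. Thus $T\subset S\subset g(y)^{-1}P^K_{N+2}(y)$, which is type (D). If $T=KS$, apply this argument to the dual of $S$ in $K(y)$ and dualise back.

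### 5.2. The gap is 1: nonzero core

Choose $x,y$ with $\delta_S(x)=2$ and $\delta_S(y)=3$. Let $K=F(x)$ have degree $t$. By Lemma 4,
$$S=T_0\oplus vP_a(x)\oplus wP_b(x),\qquad t>a\ge b\ge1.$$
Assume $T_0\ne0$. Rank one over $K$ would require $t\ge4$, contrary to (H1). So $S$ is $K$-split.

If $t=3$, use Lemma 10(α).

If $t\ge4$, then $y\in K$ by Lemma 9(a). If $y$ has height $d$ in $x$, then
$$3=\min(d,a,t-a)+\min(d,b,t-b). \tag{6}$$
So exactly one of $a,b$ lies in $\{1,t-1\}$. Lemma 9(c) gives $t=4$, and Lemma 10(β) applies.

Now let $t=2$, and put $e_0=e_{T_0}(y)$ and $e_2=e_{KS}(y)$. In (2) we have $Z\subseteq K^4$ and $\dim(Z\cap F^4)=2e_0-1$. So either $e_0=1$, or $e_0=2$ and $\dim_KZ=3$, in which case $e_2=1$. Duality exchanges $e_0$ and $e_2$.

If $e_0=1$, there is $u$ such that $u,yu$ lie in $S$ but not both in $T_0$. Put $S'=T_0+\langle u,yu\rangle$. If $S'\ne S$, then $\delta_{S'}(x)=1$. Also $\delta_{S'}(y)\le2$ by (2), with equality by (T3). Allowing for duality, we have two cases.

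**Case 1: $S$ is adjacent to a space $S'$ with $\delta_{S'}(x)=1$ and $\delta_{S'}(y)=2$.**

Apply Lemma 8 to $S'$. If the core is zero, then $S$ has type (B). Otherwise $6\le[E:F]<k$. By (T5) and (H1), $S$ is then $E$-split, with a factor of dimension or codimension one. This contradicts Lemma 9(c).

**Case 2: $S=T\oplus uP_2(y)$ or $S^\perp=T^\perp\oplus uP_2(y)$, for a $K$-space $T$ with $e_T(y)=1$.**

Let $E=K(y)$ have degree $2s$. The space $T$ has rank one over $E$, with a $K$-linear factor. Apply (T5).

Suppose first that $S$ is $E$-split. An odd value of $\delta_S$ at $\mu\in E$ requires $\delta_{P_2(y)}(\mu)=1$. Then $\mu$ is a Möbius transform of $y$, and the value is $3$. So $5$ is attained off $E$.

If $s=2$, Lemma 10(γ) applies. If $s\ge3$, Lemma 9(a) makes the $E$-core zero, and then Lemma 9(b) forces $2s\ge k$. One factor has dimension $2$ or $2s-2$, so the factor dimensions are $k-2$ and $2$. Lemma 9(b) now gives $5\ge k-4$, which is false.

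In the other alternative of (T5), $S$ has rank one over $E$. By (H1) and (H2), we may assume $S\subset E$ and $s\ge k$. Up to scaling, $S$ or its dual in $E$ is
$$U=P_N^K(y)\oplus uP_2(y),\qquad N\ge5,\quad s-N\ge7.$$
Choose $z$ with $\delta_U(z)=5$, and let $e$ be the value of $e_{P_N^K(y)}$ at $z$. By (2), $e\in\{2,3\}$. By Lemma 5, $z=p(y)/r(y)$ has height $e$. Again by (2), the pairs $\ell_1,\ell_2\in F[Y]$ of degree at most one with
$$(p\ell_1-r\ell_2)(y)\,u\in P^K_{N+e}(y)$$
form a space of dimension $2e-3$.

- If $e=2$, take a nonzero pair and put $g=p\ell_1-r\ell_2$, which is nonzero by coprimality.
- If $e=3$, there are nonzero pairs $(\ell_1,0)$ and $(0,\ell_2)$. Put $g=\ell_1\ell_2$. Both $(pg)(y)u$ and $(rg)(y)u$ lie in $P^K_{N+4}(y)$, so $g(y)u\in P^K_{N+1}(y)$ by Lemma 5.

In both cases $P_N^K(y)\subset U\subset g(y)^{-1}P^K_{N+3}(y)$. So $S$ has type (D).

### 5.3. The gap is 1: zero core

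Keep $x,y,K,t$ as above. After scaling, $S=P_a(x)\oplus wP_b(x)$ with $a\ge6$. If $b=1$, then $S$ has type (B), so let $b\ge2$. Since $\delta_S(y)=3$, the element $y$ does not have height at most one in $x$.

Put $U=S\cap y^{-1}S$ and $M=S+y^{-1}S$. By (T2), $\delta_U(x)+\delta_M(x)\le4$. Also $S\subseteq M\cap yM$, so $\delta_M(y)\le3$.

**Case 1: $\delta_M(x)\le1$.**

If $M$ has zero $K$-core, it is a progression of dimension $k+3$. Then $y\in K$, and $t\ge2k-1$ by (H2). By Lemma 5, $y$ has height $2$ or $3$, and $M\cap yM$ is a progression with ratio $x$ of dimension at most $k+1$. It contains $S$ properly, so $S$ has type (B).

Suppose the core is nonzero. Then $t\le k+3$, so $S$ is $K$-split by (H2). If $y\in K$, then (6) gives $a=t-1$ and $t<k$, contradicting Lemma 9(c). If $y\notin K$, Lemma 9(b) gives $t\ge k$. The core of $M$ is then a $K$-line of codimension at most $3$. By (T3), $\delta_M(y)\ge t-3>3$, a contradiction.

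**Case 2: $\delta_U(x)\le1$.**

The space $U$ has zero $K$-core, so $U=uP_{k-3}(x)$. By (3), both $u$ and $yu$ lie in $P_{4-b}(x)\subseteq P_2(x)$. So $y$ has height at most one, a contradiction.

**Case 3: $\delta_U(x)=2$.**

Write $U=u_1P_{c_1}(x)\oplus u_2P_{c_2}(x)$, where $c_1+c_2=k-3$. By (3), $u_j=\ell_j(x,w)$ and $yu_j=\ell'_j(x,w)$. Here $\ell_j,\ell_j'\in F[X,W]$ have degree at most one in $W$ and weighted degree at most $a-c_j$. The polynomial
$$D=\ell_1\ell_2'-\ell_2\ell_1'$$
vanishes at $(x,w)$ and has weighted degree at most $a-b+3$.

We claim that $D\ne0$. Otherwise $\ell_j=\beta r_j$ and $\ell'_j=\alpha r_j$ with $\alpha,\beta$ coprime.

- If $\alpha$ or $\beta$ involves $W$, then $U\subseteq\beta(x,w)P_b(x)$, which is too small.
- If $\alpha,\beta\in F[X]$, then one of them has degree at least two, since $y=\alpha(x)/\beta(x)$. Hence $U\subseteq\beta(x)(P_{a-2}(x)+wP_{b-2}(x))$, which is again too small.

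Let $Q$ be an irreducible factor of $D$ that vanishes at $(x,w)$.

If $Q\in F[X]$, then $a+1\le t\le a-b+3$. So $b=2$ and $t=a+1=k-1$. Then $S$ is split by (H2), contradicting Lemma 9(c).

If $Q=\alpha(X)W+\beta(X)$ with $\alpha\ne0$, then $\deg\alpha\le3<t$, so $\alpha(x)\ne0$. Moreover $\alpha(x)S\subseteq P_{a+3}(x)\subseteq P_{k+1}(x)$. By (H2), $k+1<t$, so $S$ has type (B).

Otherwise $Q$ defines a curve $\Gamma$ as in (C). On $\Gamma$ put $\eta=\ell'_1/\ell_1=\ell'_2/\ell_2$, and let $V=P_a(X)\oplus WP_b(X)$. The space $V\cap\eta^{-1}V$ contains the $k-3$ independent elements $X^i\ell_j$ with $i<c_j$. Evaluation embeds it in $U$, so its dimension is exactly $k-3$. Formula (7) below gives $\deg\eta=3$. Thus $S$ has type (C).

### 5.4. The bound on τ

Let $E$ be the field of degree $\tau$ in the description of $S$. If $S$ lies in an $E$-line, then (T4) gives $\tau\ge2k-2$.

Otherwise $S=T\oplus Fw$, with $T$ standard and $w\notin ET$. On $E\setminus F$ we have $2\le\delta_S=\delta_T+1\le\tau-k+2$. Off $E$ we have $\delta_S\ge k-2$ by (T3). So $1$ is the gap, and $k-3$ is attained on $E$. Hence $\tau\ge2k-5$. ∎

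## 6. Proof of Theorem 2(2)

The value $k$ occurs because $n\ge2k$.

### 6.1. Types (A) and (B)

Let $K$ have degree $t\in\{1,2\}$. Define spaces $V_j\subset K[Y]$ of dimension $j+1$ by $V_{td}=P_d^K(Y)\oplus FY^d$ and, if $t=2$, by $V_{2d+1}=P^K_{d+1}(Y)$. Put $V_{-1}=0$. Up to scaling, a standard space is $V_h(y)$ with $t\mid h$. Let $E=K(y)$.

Let $j\ge1$ and $d=\lfloor j/t\rfloor$. Call a pair $p,r\in V_j$ **good** if it is coprime and its two $Y^d$-coefficients span over $F$ the $Y^d$-coefficients of $V_j$. For a good pair and $j\le h+1$, the kernel of $(f,f')\mapsto pf+rf'$ on $V_h\times V_h$ is isomorphic to $V_{h-j}$. Hence $pV_h+rV_h=V_{h+j}$.

**Lemma 11.** *Let $I\subset V_j$ have codimension at least two, and be $K$-linear if $t\nmid j$. Then some good pair is $F$-independent modulo $I$.*

*Proof.* Let $t\mid j$. Suppose $p=(Y-\alpha)^d\notin I$ for some $\alpha\in\{0,1\}$. Choose $r\notin I+Fp$ with $r(\alpha)\ne0$, which is possible because two proper subspaces cannot cover $V_j$. If there is no such $\alpha$, choose $p=cY^i\notin I$ and $r\notin I+Fp$. Add multiples of $(Y-1)^d$ and $Y^d$ to $r$ so that $r(0)\ne0$ and $\deg r=d$.

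Let $t\nmid j$, and fix $\xi\in K\setminus F$. For $d=0$ take $(1,\xi)$. For $d\ge1$, suppose $p=(Y-\alpha)^d\notin I$ for some $\alpha\in\{0,1\}$. Take $r=\xi p+c$ with $c\in K^*$. At most $q<q^2-1$ choices of $c$ put $r$ in $I+Fp$. If there is no such $\alpha$, some $p=Y^i(Y-1)^{d-i}$ lies outside $I$. Take $r=\xi p+Y^d-(Y-1)^d$. ∎

Taking $I=0$ and $\mu=p(y)/r(y)$, and using (T4), proves (1). This settles type (A).

Now let $S=V_h(y)\oplus Fw$, so $k=h+2$. Assume $S$ is neither standard nor $\mathbb F_{q^2}$-linear. For $2\le j+1\le\min(k,\tau-k)$, put
$$I=\{f\in V_j:f(y)w\in V_{h+j}(y)\}.$$
We claim that $I$ has codimension at least two. If $w\notin E$, then $I=0$. If $w\in E$, let $S_j$ be the span of $S\cdot V_j(y)$. We must show $\dim S_j\ge k+j+1$. Our assumption gives $\dim S_1=k+2$.

- If $t=1$, the spaces $S_j$ increase strictly until they reach $E$.
- If $t=2$, the $K$-spaces $S_{2d+1}$ do so. Also $S_{2d}\supsetneq S_{2d-1}$ unless $S_{2d-1}=E$, because $KS_{2d}=S_{2d+1}$.

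This proves the claim. Lemma 11 now gives a pair with $\dim(p(y)S+r(y)S)=h+j+3$, so $j+1\in\Delta(S)$. Thus
$$\{2,\dots,\min(k,\tau-k)\}\subseteq\Delta(S).$$

By Lemmas 4 and 8, the dual in $E$ of a standard space is standard. So the same inclusion holds for hyperplanes of standard spaces. Types (A) and (B) therefore have at most one gap as soon as $\tau\ge2k$.

### 6.2. Type (C)

We prove the assertion for $\tau\ge2k+3$, and also for $\tau=2k+1$.

Write $\mathcal O=\mathcal O_\Gamma$ and $\mathfrak g=\gamma-1$. Let $\mathcal L$ be the restriction of the tautological bundle of the ruled surface. The direct images of $\mathcal O$ and $\mathcal L$ on the $X$-line split with degrees $(0,-\gamma)$ and $(a-1,b-1)$. Hence
$$H^0(\mathcal L)=V=P_a(X)\oplus WP_b(X),\qquad\chi(\mathcal L)=k,\qquad\deg\mathcal L=k+\mathfrak g-1.$$

For a nonzero function $\mu$, put $i(\mu)=\dim(V\cap\mu^{-1}V)=h^0(I_\mu\mathcal L)$. We have $\chi(I_\mu\mathcal L)=k-\deg\mu$. By Serre duality, a torsion-free sheaf of rank one with $h^1\ne0$ embeds in the dualising sheaf $\omega$. Here $h^0(\omega)\le2$ and $\chi(\omega)=\mathfrak g-1$. Therefore
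$$i(\mu)=k-\deg\mu\qquad\text{if }i(\mu)\ge3\text{ or }\deg\mu\le k-2. \tag{7}$$
The same equality holds for $\deg\mu=k-1$, unless $\mathfrak g=2$ and $I_\mu\mathcal L\cong\omega$.

The sequence $0\to I_\mu\to\mathcal O^2\to\mathcal O+\mu\mathcal O\to0$ gives $\deg\mu=\chi(\mathcal O+\mu\mathcal O)-\chi(\mathcal O)$. In particular, degree is invariant under Möbius transformations. A *pole* of $\mu$ is a point in the support of $\mathcal O/I_\mu$. If $\mu,\nu$ have no common pole, then $I_{\mu+\nu}=I_\mu I_\nu$ and the degrees add.

**Step 1: every degree at least 2 occurs.** The powers of $X$ give the even degrees. Let $\eta$ have degree three.

If some rational fibre of $X$ contains no pole of $\eta$, move it to infinity and use $\eta+X^j$.

If $\Gamma$ has a regular rational point $o$, then Riemann–Roch gives a function $f_j$ with pole divisor exactly $jo$ for every $j\ge4$.

In the remaining case $q=2$, and the poles of $\eta$ are three singular rational points, over $0,1,\infty$. At each of them $I_\eta$ is the maximal ideal $\mathfrak m$. Since $\mathfrak m$ is not principal, $\eta\mathfrak m\subseteq\mathfrak m$. For $j\ge2$, the fibres over $0,1,\infty$ therefore contribute $0,1,2j$ to the degree of $X\eta+X^j$. Its degree is $2j+1$.

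**Step 2: evaluation.** Let $\mathfrak p$ be the closed point of degree $\tau$ given by $(x,w)$. No nonzero element of $V$ vanishes there. Let $\mu=s'/s$ with $s,s'\in V\setminus\{0\}$.

If $\dim(S\cap\mu(\mathfrak p)S)\ne i(\mu)$, then some nonzero section $\phi=su'-s'u$ of $\mathcal L^2$, with $u,u'\in V$, vanishes at $\mathfrak p$. Its zero scheme has degree $2\deg\mathcal L\le2k+2$. This scheme contains $\mathfrak p$ and, disjointly, the common zero scheme of $s,s'$, which has degree $\deg\mathcal L-\deg\mu$. Hence
$$\tau\le\deg\mathcal L+\deg\mu\le2k+2.$$
This is impossible if $\deg\mu\le k-1$ or $\tau\ge2k+3$.

Such a section is also impossible if $\mathfrak g=2$, $\tau=2k+1$ and $\Gamma$ has no regular rational point. Indeed, the residual zero of $\phi$ would be such a point.

With (7), this gives $2,\dots,k-2\in\Delta(S)$. It also gives $k-1\in\Delta(S)$ if $\mathfrak g\le1$.

**Step 3: the value $k-1$ when $\mathfrak g=2$.** Suppose first that $\Gamma$ has no regular rational point. By Step 2, any $\mu$ with $i(\mu)=1$ suffices. If $a>b$, take $\mu=X^{a-1}$. If $a=b$, take an irreducible $p(X)$ of degree $a-1\ge5$. The sections $p$ and $pW+1$ have no common zero on $\Gamma$, because the $W^2$-coefficient of $Q$ has degree at most three. Their quotient has $i(\mu)=h^0(\mathcal O)=1$.

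Now let $o$ be a regular rational point. Inverting $X$ or $\eta$ if necessary, assume both are regular at $o$. The functions $f_{k-1}$, $X+f_{k-3}$ and $\eta+f_{k-4}$ have degree $k-1$.

Suppose all three satisfy $I_\mu\mathcal L\cong\omega$. Then $I_X\cong\mathcal O(-2o)$ and $I_\eta\cong\mathcal O(-3o)$. The first isomorphism gives $h^0(2o)\ge2$. The second gives a section of $\mathcal O(3o)$ that does not vanish at $o$. So $h^0(3o)\ge3$, whereas Riemann–Roch gives $h^0(3o)=2$. Hence one of the three functions has $i(\mu)=1$, and Step 2 applies to it.

### 6.3. Type (D)

We have $k=t(N-\rho)+m$, and $\tau\ge2k+6$ implies $[K(y):K]\ge2N-1$. If $S\cap\mu S\ne0$, then $\mu=p(y)/r(y)$ for a coprime pair of maximum degree $d\le N-1$. Relations in $y$ of degree at most $2N-2$ are polynomial identities. So, for every such pair,
$$\dim(S\cap\mu S)=\dim\{u\in P^K_{N-d}(Y):\ pu\bmod g,\ ru\bmod g\in A\}. \tag{8}$$
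For $d\le N-\rho$, this says
$$\delta_S(\mu)=td+\varepsilon(p,r). \tag{9}$$
For larger $d$, it gives $\delta_S(\mu)\ge k-t(\rho-1)\ge8$.

Counting dimensions and codimensions gives $\varepsilon\le\min(m,t\rho-m)\le t$. Also $\varepsilon\ge0$: after extending the scalars $F$, some linear combination of $p,r$ is a unit of $R$, and it maps $\{u:pu,ru\in A\}$ injectively into $A$.

Since $t(N-\rho)\ge7$, the sets $\Delta(S)$ and $\Sigma$ agree on $[1,7]$. By part (1) of the theorem, admissibility is necessary.

For sufficiency we use two facts about a pair that generates the unit ideal of $R$.

- Up to a common unit factor, which does not change $\varepsilon$, it lifts to a coprime pair of any maximum degree $d\ge\rho$.
- It lifts exactly to a coprime pair of any maximum degree $d\ge2\rho-1$, in particular $d=N-1$.

The existence of these lifts is invariant under $\mathrm{GL}_2(K)$. As $|K|>\rho$, we may assume that the second entry is a unit. For the first fact, take $r=1$ and add a multiple of $g$ to $p$. For the second, take $\deg r<\rho$, choose $p\equiv1\pmod r$, and add a multiple of $gr$.

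Let $S$ be admissible. Since $t+1,\dots,2t-1\in\Sigma$ and $\varepsilon(1,0)=0$, the function $\varepsilon$ takes all the values $0,\dots,t-1$. By (9) and the first fact, $\Delta(S)$ contains every integer from $t\rho$ to $k-m+t-1$. As $t\rho\le8$, we are done if $m\le t$. Two cases remain.

*Case $\rho=2$, $m=t+1$.* Only $k-1$ is needed. Every $K$-line of $R$ meets $A$ nontrivially, and at least $q^t-1$ lines are spanned by units. Since $(q^t-1)(q^2-1)>q^{t+1}-1$, some unit $p$ has $\dim(Kp\cap A)=1$. Lift $(p,0)$ with $d=N-1$ and use (8).

*Case $\rho=3$, $m=4$.* We need $k-2$ and $k-1$. Since $\varepsilon=1$ occurs, $A$ is not $K$-linear. So $KA=R$, and the $K$-core of $A$ has dimension two. For $\xi\in K\setminus F$ we get $\varepsilon(\xi,1)=2$, and $d=N-3$ gives $k-2$.

The pairs in $A\times A$ that lie in a common maximal ideal, or both in the core, form a fraction at most $3q^{-2}+q^{-4}<1$. Any other pair satisfies $\{u\in K:pu,ru\in A\}=F$. Lifting it with $d=N-1$ gives $k-1$. ∎

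## 7. Prime length, examples and sharpness

*Proof of Corollary 3.* If $n<2k$, then $k$ is a gap. By Theorem 1 and (1), it is the only gap exactly when $S$ is a progression and $n=2k-1$.

If $n>2k$, then type (D) and standard spaces of the second kind do not exist. Also $\tau=n$ is odd, so $\tau=2k+1$ or $\tau\ge2k+3$. Apply Theorem 2(1) and §§6.1–6.2. ∎

**Curves.** A double cover $\pi:\Gamma\to\mathbb P^1$ embeds in $\mathbb P(\pi_*\mathcal L)$ for every line bundle $\mathcal L$. So type (C) includes every $k$-dimensional Riemann–Roch space of an elliptic curve, evaluated at a place of degree $n>2k$. The same holds for genus two curves that have a function of degree three.

**Admissible data.** Every pair $(t,\rho)$ in (D) occurs. Direct evaluation of $\varepsilon$ gives these admissible examples. In the first three rows $R=K\times K$.

| $t$ | $g$ | $A$ | gap |
|---|---|---|---|
| 2 | $Y(Y-1)$ | $F\cdot(1,1)$ | 2 |
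| 3 | $Y(Y-1)$ | $F\times F$ | 1 |
| 4 | $Y(Y-1)$ | $F\times\mathbb F_{q^2}$ | 2 |
| 2 | $Y^3-1$ | $\langle1,Y\rangle_F$ | 1 |

**The constant $1/3$.** Let $K=F(x)$ have degree $2m\ge4$, and let $[K(v):K]\ge3$. Put $S=K\oplus vP_m(x)$, so $k=3m$. Lemma 5 gives $1,\dots,m\in\Delta(S)$. By (4), $m+1$ is a gap, while $\delta_S(v)=2m$. So $S$ is not standard, and the first bound of Theorem 1 is attained.

For $m=2$ we also have $\delta_S(x+v^{-1})=5$, so the only gap is $3$. Thus Theorem 2 needs some lower bound on $k$.

**The constant $1/5$.** Formula (9) holds for arbitrary $K,g,A$ when $[K(y):K]\ge2N-1$. Take $K=F(x)$ of degree $5$, $g=Y(Y-1)$, and
$$A=\{(\alpha,\beta):\alpha-\beta\in P_2(x)\}.$$
Constants $p$ give $\varepsilon(p,1)=0,1,2$, and $\varepsilon(Y,1)=3$. So $1,2\in\Delta(S)$, and all but a bounded number of the integers in $[1,k]$ that are not $4$ modulo $5$ occur. By (4), those that are $4$ modulo $5$ are gaps. Thus $S$ is not standard and has $k/5+O(1)$ gaps.
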